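\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\smsh}{\wedge}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\title[Residues and chromatic splitting at $n=p=2$]{A Residue Proof that Strong Chromatic Splitting Fails at $n=p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V(0)$ be the mod $2$ Moore spectrum. Beaudry disproved the strong chromatic splitting conjecture at $n=p=2$ by finding non-zero classes $\beta^tx$ and $\zeta_2\beta^tx$ in $\pi_*L_1L_{K(2)}V(0)$, in degrees $8t-3$ and $8t-4$. We give a short proof of her theorem which uses no duality resolution and no elliptic curves. The class $x$ is detected in the top cohomology of $\G_2^1/\{\pm1\}$ with coefficients in $\F_4(\!(u_1)\!)$, by the residue against an invariant differential form.
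\end{abstract}

\maketitle

\section{Introduction}

Let $S$ denote the sphere spectrum localized at a prime $p$. Write $L_n$ and $L_{K(n)}$ for localization at the Johnson--Wilson theory $E(n)$ and at Morava $K$-theory. The spectrum $L_nS$ is assembled from $L_{n-1}S$ and $L_{K(n)}S$ by the homotopy pull-back
\[\xymatrix{L_nS \ar[r]\ar[d] & L_{K(n)}S \ar[d]\\ L_{n-1}S \ar[r] & L_{n-1}L_{K(n)}S.}\]
The strong form of Hopkins' chromatic splitting conjecture, recorded by Hovey in \cite[Conjecture 4.2]{Hovey}, predicts the lower right corner. At height two the prediction is
\begin{equation}\label{csc}
L_1L_{K(2)}S\simeq L_1S_p\vee L_1S_p^{-1}\vee L_0S_p^{-3}\vee L_0S_p^{-4},
\end{equation}
where $S_p^m$ is the $p$-complete $m$-sphere. This is true for $p\geq5$ by work of Hopkins and of Shimomura and Yabe (see Behrens \cite{Behrens}), and for $p=3$ by Goerss, Henn and Mahowald \cite{GHM}.

Beaudry showed in \cite{BeaCSC} that (\ref{csc}) is false at $p=2$. Her proof rests on three substantial pieces of work: the algebraic duality resolution \cite{BeaADR}, its topological realization (see Bobkova and Goerss \cite{BG}), and the computation of the algebraic duality spectral sequence for the Moore spectrum \cite{BeaMoore}. Building on the same resolutions, Beaudry, Goerss and Henn \cite{BGH} later determined the homotopy type of $L_1L_{K(2)}S$. Recently, Barthel, Mann, Ray, Schlank, Senger, Weinstein and Zhou \cite{Coheight} used $p$-adic geometry to compute $L_{K(1)}L_{K(2)}S$ at odd primes. They offer a partial explanation of the behavior at $p=2$, but note that they do not recover the result of \cite{BGH}.

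The purpose of this paper is to prove Beaudry's theorem directly, without any of these results.

\subsection*{Statement of the results}
From now on $p=2$. Let $V(0)$ be the mod $2$ Moore spectrum and $\beta\colon\Sigma^8V(0)\to V(0)$ its $v_1^4$-self-map. Let $E$ be Morava $E$-theory for the height two Honda formal group law over $\F_4$. The extended Morava stabilizer group $\G_2$ acts on $E$, and the norm gives a surjection $\G_2\to\Z_2$ with kernel $\G_2^1$. If $\pi\in\G_2$ maps to a topological generator, then by Devinatz and Hopkins \cite[Section 8]{DH} there is a cofiber sequence of $L_{K(2)}S$-modules
\begin{equation}\label{cofib}
L_{K(2)}S\xrightarrow{\ i\ }E^{h\G_2^1}\xrightarrow{\pi-1}E^{h\G_2^1}\xrightarrow{\ \partial\ }\Sigma L_{K(2)}S.
\end{equation}
As in \cite{BeaCSC}, we put $\zeta_2=\partial(1)\in\pi_{-1}L_{K(2)}S$.

\begin{thm}[Beaudry]\label{main}
There is a class $x\in\pi_{-3}L_1L_{K(2)}V(0)$ such that, for every integer $t$, both
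\[\beta^tx\in\pi_{8t-3}L_1L_{K(2)}V(0)\quad\text{and}\quad\zeta_2\beta^tx\in\pi_{8t-4}L_1L_{K(2)}V(0)\]
are non-zero.
\end{thm}

\begin{cor}
The equivalence (\ref{csc}) does not hold at $p=2$.
\end{cor}
\begin{proof}
Smashing the right side of (\ref{csc}) with $V(0)$ gives $L_1V(0)\vee\Sigma^{-1}L_1V(0)$. The spectrum $L_1V(0)$ is the fiber of $\psi^3-1$ on $KO\smsh V(0)$, and $\pi_k(KO\smsh V(0))=0$ for $k\equiv5,6,7$ modulo $8$. So $\pi_{-3}L_1V(0)=\pi_{-2}L_1V(0)=0$, and the wedge has no homotopy in degree $-3$.
\end{proof}

Here is an outline of the proof. Let $C_2=\{\pm1\}\subset\G_2^1$ and $M=\F_4(\!(u_1)\!)$. We form the fixed points for $C_2$ first. The homotopy groups of $L_1(E^{hC_2}\smsh V(0))$ follow the pattern of $KO\smsh V(0)$, with $M$ in place of $\F_2$. The remaining group $\G_2^1/C_2$ has torsion, but its cohomology with coefficients in $M$ vanishes above degree three. For degree reasons, this gives
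\[\pi_{8t-3}L_1(E^{h\G_2^1}\smsh V(0))\cong H^3(\G_2^1/C_2,M).\]
Poincar\'e duality and the residue against an invariant differential form on $M$ reduce the right side to a question about invariants in degree zero. The answer is $\F_2$, and Theorem~\ref{main} then follows from (\ref{cofib}).

Apart from the basic theory of $E$ and $\G_2$, we quote only the duality theorem for $2$-adic analytic groups (Theorem~\ref{lazard}), the descent spectral sequence of Devinatz (Theorem~\ref{descent}), the height one telescope conjecture, and the Adams--Novikov differential $d_3(\alpha_3)=\eta^4$.

Several ideas are borrowed. The use of the gap in degrees $5,6,7$, the use of $\alpha_3$ in Proposition~\ref{C2}, and the last step of the proof come from \cite{BeaCSC}. The element $\alpha$ below is that of \cite{BeaADR}, and Lemma~\ref{action} is a small case of the computations in \cite[Section 4]{HKM} and \cite{BeaMoore}. The exponents $6\cdot2^r$ in Lemma~\ref{approx} are those of the first differential in \cite{BeaMoore}, in the tradition of Miller, Ravenel and Wilson \cite{MRW}; the way we exclude cancellation resembles an argument of Sen \cite{Sen}. Combining Poincar\'e duality with residues is the algebraic mechanism of Gross--Hopkins duality \cite{HG,Strickland}. Lemma~\ref{form} is an elementary mod $2$ case of their description of the canonical bundle, proved by a device familiar from descent in characteristic $p$ \cite{Voloch}. Finally, the lattice in Lemma~\ref{vanish} is an algebraic analogue of the finite complexes that Hopkins and Ravenel use to obtain vanishing lines \cite[Chapter 8]{RavNil}.

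\subsection*{Organization of the paper}
Section~\ref{sec:action} collects what we need about the action on $M$. In Section~\ref{sec:top}, we compute $H^s(\G_2^1/C_2,M)$ for $s\geq3$. Section~\ref{sec:C2} treats $E^{hC_2}$, and Section~\ref{sec:main} contains the proof of Theorem~\ref{main}.

\section{The action of $\Sn_2$ on $\F_4(\!(u_1)\!)$}\label{sec:action}

Let $\W$ be the Witt vectors of $\F_4$, with Frobenius $\sigma$, and let $\omega\in\W$ be a primitive third root of unity. The endomorphism ring of the Honda formal group law is
\[\cO=\W\langle T\rangle/(T^2-2,\ Ta-a^\sigma T).\]
We have $\Sn_2=\cO^\times$ and $\G_2=\Sn_2\rtimes\Gal(\F_4/\F_2)$. Each $g\in\Sn_2$ has an expansion $\sum_{i\geq0}a_iT^i$ in Teichm\"uller digits, and we regard the $a_i=a_i(g)$ as elements of $\F_4$. The subgroup $\Sn_2^1$ consists of the elements of reduced norm $\pm1$, and $\G_2^1=\Sn_2^1\rtimes\Gal(\F_4/\F_2)$.

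The units of the Hurwitz quaternions form a subgroup $G_{24}=Q_8\rtimes C_3$ of $\Sn_2^1$. After conjugating, we may assume that $C_3$ is generated by $\omega$. We also use the element
\[\alpha=(1-2\omega)/\sqrt{-7},\qquad\text{where }\sqrt{-7}\equiv1\pmod 4.\]
Its norm is $-1$, so it lies in $\Sn_2^1$. Its first digits are $(a_0,a_1,a_2)=(1,0,\omega)$.

\begin{notn}
Define groups $K\subset\Gamma\subset P$ by
\[P=\Sn_2^1/C_2,\qquad\Gamma=\{g\in P: a_0=1\},\qquad K=\{g\in\Gamma: a_1=0\}.\]
Both subgroups are open and normal in $P$, and $\Gamma$ is a pro-$2$ group of index $3$. Put
\[R=E_0/2=\F_4[\![u_1]\!],\qquad M=\F_4(\!(u_1)\!),\qquad w=u_1^{-1},\]
and let $\nu$ be the $u_1$-adic valuation on $M$. Thus $E_*/2=R[u^{\pm1}]$ with $|u|=-2$. The group $C_2$ acts trivially on $E_0$ and by $-1$ on $u$.
\end{notn}

The group $K$ is torsion free. Indeed, if $g\in1+2\cO$ and $g^2=\pm1$, then $g^2=1$ because $g^2\equiv1$ modulo $4$, and so $g=\pm1$. It follows that the homomorphism $a_1\colon\Gamma\to\F_4$, whose kernel is $K$, maps $Q_8/C_2$ isomorphically onto $\F_4$.

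Let $F$ be the reduction modulo $2$ of the standard $2$-typical universal deformation. It is a formal group law over $R$ with
\[[2]_F(z)=u_1z^2+_Fz^4,\qquad F(z,z')=z+z'+u_1zz'+\cdots.\]
By the definition of the action (see \cite[Section 4]{HKM}), each $g\in\Sn_2$ acts on $R$ by a continuous $\F_4$-algebra automorphism, and lifts to an isomorphism $h\colon gF\to F$ of the form
\[h(z)={\sum_{i\geq0}}^{F}\,t_iz^{2^i},\qquad t_i\in R,\quad t_i\equiv a_i\pmod{u_1}.\]
Here $gF$ is obtained by applying $g$ to the coefficients of $F$, and $g(u)=t_0u$. For $g=\omega$ we have $h(z)=\omega z$.

\begin{lem}\label{action}
The action has the following properties.
\begin{enumerate}[(a)]
\item For $g\in\Sn_2$, $g(u_1)=t_0u_1$. In particular, $v_1=u_1u^{-1}$ is invariant and $\omega$ multiplies $u_1$ by $\omega$.
\item For $g\in\Gamma$, $g(w)\equiv w+a_1^2$ modulo $u_1R$.
\item $\alpha(w)\equiv w+u_1^2$ modulo $u_1^3R$.
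\end{enumerate}
\end{lem}
\begin{proof}
The identity $h\circ[2]_{gF}=[2]_F\circ h$ reads
\[{\sum_i}^F\,t_i\,g(u_1)^{2^i}z^{2^{i+1}}+_F{\sum_i}^F\,t_iz^{2^{i+2}}={\sum_i}^F\,u_1t_i^2z^{2^{i+1}}+_F{\sum_i}^F\,t_i^4z^{2^{i+2}}.\]
The coefficients of $z^2$ give (a). Cancel the two summands in $z^2$ from the formal sums. The coefficients of $z^4$ and $z^8$ then give
\[t_0=t_0^4+u_1t_1^2+u_1^2t_0^2t_1,\qquad t_1\equiv t_1^4+u_1t_2^2\pmod{u_1^2}.\]
If $a_0=1$, then $t_0^4\equiv1$ modulo $u_1^4$, so $t_0\equiv1+a_1^2u_1$ modulo $u_1^2$. For $g=\alpha$, the second relation gives $t_1\equiv\omega^2u_1$ modulo $u_1^2$. The first then gives $t_0\equiv1+(\omega^4+\omega^2)u_1^3=1+u_1^3$ modulo $u_1^4$. Since $g(w)=t_0^{-1}w$, this proves (b) and (c).
\end{proof}

Let $\Omega=R\,du_1$ be the module of continuous differentials of $R$ over $\F_4$.

\begin{lem}\label{form}
The submodule $u_1^2\Omega$ is generated by an $\Sn_2$-invariant form $\theta$.
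\end{lem}
\begin{proof}
Write $[2]_F(z)=\Phi(z^2)$, where $\Phi(z)=u_1z+_Fz^2$. Since $\Phi(z)/z=u_1+z+\cdots$, Weierstrass preparation shows that $\Phi$ has exactly one non-zero root $\lambda$ in $u_1R$, and that $\nu(\lambda)=1$.

Let a superscript $(2)$ indicate that the coefficients of a power series have been squared. For $g$ and $h$ as above, the identity $h\circ[2]_{gF}=[2]_F\circ h$ says that $h\circ g\Phi=\Phi\circ h^{(2)}$. Evaluating at $g\lambda$, we see that $h^{(2)}(g\lambda)$ is a non-zero root of $\Phi$. Hence $\lambda=h^{(2)}(g\lambda)$. The coefficients of $h^{(2)}$ are squares, so they are killed by $d$, and
\[d\lambda=(h^{(2)})'(g\lambda)\,d(g\lambda).\]
Let $\ell(z)\,dz$ be the invariant differential of $F^{(2)}$ with $\ell(0)=1$. As $h^{(2)}\colon gF^{(2)}\to F^{(2)}$ is an isomorphism with leading coefficient $t_0^2$, we have
\[\ell(h^{(2)}(z))\,(h^{(2)})'(z)=t_0^2\,(g\ell)(z).\]
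Setting $z=g\lambda$ gives $\ell(\lambda)\,d\lambda=t_0^2\,g(\ell(\lambda)\,d\lambda)$. By Lemma~\ref{action}(a), the form $\theta=u_1^2\,\ell(\lambda)\,d\lambda$ is therefore invariant. It generates $u_1^2\Omega$ because $\lambda$ is a uniformizer.
\end{proof}

\begin{rem}
This is where the prime $2$ is special. At a general prime, the series $\Phi$ has $p-1$ non-zero roots in an extension of $R$, and the canonical bundle involves a twist by the determinant \cite{HG}. That twist is trivial modulo $p$ only for $p=2$.
\end{rem}

The next lemma says that an almost invariant Laurent series is almost constant.

\begin{lem}\label{approx}
For each $n\geq1$ there is an $m\geq n$ with the following property. If $f\in M$ and $gf\equiv f$ modulo $u_1^mR$ for all $g\in P$, then $f\in\F_4+u_1^nR$. In particular, $M^P=\F_4$.
\end{lem}
\begin{proof}
Let $y=\prod_{g\in Q_8/C_2}g(w)$. This element is fixed by $Q_8$ and has leading term $w^4$. Since $\omega$ normalizes $Q_8$, it multiplies $y$ by $\omega^{-4}$. So only exponents congruent to $-4$ modulo $3$ occur in $y$, and
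\[y=w^4+cw+\phi,\qquad c\in\F_4,\quad\phi\in u_1^2R.\]
Choose $g\in Q_8$ with $a_1=1$. By Lemma~\ref{action}(b), $0=gy-y\equiv1+c$ modulo $u_1R$, so $c=1$. By Lemma~\ref{action}(c), the three terms of
\[\alpha y-y=(\alpha w-w)^4+(\alpha w-w)+(\alpha\phi-\phi)\]
have valuations $8$, $2$ and at least $5$. Thus $\nu(\alpha y/y-1)=6$.

Put $j=y^{-3}$ and $A=G_{24}/C_2$. Then $j$ is fixed by $A$, $\nu(j)=12$, and $\nu(\alpha j/j-1)=6$. The group $A$ has order $12$ and acts faithfully on $M$ by Lemma~\ref{action}(a) and (b). Comparing degrees gives $M^A=\F_4(\!(j)\!)$. For a non-zero integer $k=2^rq$ with $q$ odd,
\begin{equation}\label{val}
\nu(\alpha j^k-j^k)=12k+6\cdot2^r=6\cdot2^r(2q+1).
\end{equation}
This number determines $r$ and $q$, so different values of $k$ give different valuations. It is negative if $k<0$, and at most $18k$ if $k>0$.

Choose $e\in M$ with $\sum_{g\in A}g(e)=1$, and let $m=2n-\nu(e)$. Note that $\nu(e)\leq0$. Given $f$ as in the statement, let $f_0=\sum_{g\in A}g(ef)$. Then
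\[f_0-f=\sum_{g\in A}g(e)(gf-f)\in u_1^{2n}R,\]
and consequently $\nu(\alpha f_0-f_0)\geq2n$. Since $f_0\in M^A$, we can write $f_0=\sum_kc_kj^k$. There is no cancellation among the terms of $\sum_kc_k(\alpha j^k-j^k)$. So, for every $k\neq0$ with $c_k\neq0$, the number (\ref{val}) is at least $2n$. This forces $k>0$ and $\nu(j^k)=12k\geq n$. Hence $f_0$ and $f$ both lie in $c_0+u_1^nR$.
\end{proof}

\section{The top cohomology of $\G_2^1/C_2$}\label{sec:top}

All group cohomology is continuous. We regard a sequence $N_0\to N_1\to\cdots$ of profinite $G$-modules as an ind-object, and define its cohomology to be $\colim_nH^*(G,N_n)$. This depends only on the ind-object, and short exact sequences give long exact sequences. In particular, $M$ is identified with the sequence $(u_1^{-n}R)_n$. We write $N^\vee$ for the Pontryagin dual of $N$.

\begin{thm}[Lazard \cite{Lazard}, Serre \cite{Serre}]\label{lazard}
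Let $G$ be a compact $2$-adic analytic group of dimension $d$ and $N$ a finite $\F_2[G]$-module. Then each $H^s(G,N)$ is finite. If $G$ is a torsion free pro-$2$ group, then $H^s(G,N)=0$ for $s>d$, and the cup product
\[H^d(G,N)\times H^0(G,N^\vee)\longrightarrow H^d(G,\F_2)\cong\F_2\]
is a perfect pairing.
\end{thm}

By the finiteness statement, $H^*(G,-)$ commutes with limits of towers of finite modules. The rest of the theorem applies to $K$ with $d=3$. It does not apply to $\Gamma$, which has torsion, but we still have the following.

\begin{lem}\label{vanish}
$H^s(\Gamma,M)=0$ for $s>3$.
\end{lem}
\begin{proof}
Identify $M^{\oplus4}$ with the polynomials over $M$ of degree at most three in a variable $z$ fixed by $\Gamma$. Let $\xi=z+w$, and let $L$ be the $R$-lattice with basis $1,\xi,\xi^2,\xi^3$. By Lemma~\ref{action}(b),
\[g(\xi)\in\xi+a_1(g)^2+u_1R\qquad\text{for }g\in\Gamma.\]
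So $L$ is stable under $\Gamma$, and $L/u_1L$ is the space of polynomials over $\F_4$ of degree at most three, with $g$ acting as translation by $a_1(g)^2$. Evaluation identifies these polynomials with all functions $\F_4\to\F_4$. Since $a_1^2\colon\Gamma/K\to\F_4$ is an isomorphism, $L/u_1L$ is coinduced from the trivial $K$-module $\F_4$. By Shapiro's lemma, $H^s(\Gamma,L/u_1L)=0$ for $s>3$.

Each quotient $u_1^kL/u_1^{k+1}L$ is isomorphic to $L/u_1L$, because $\Gamma$ fixes $u_1$ modulo $u_1^2$. The vanishing therefore passes to the finite modules $u_1^{-n}L/u_1^mL$, then to their limit $u_1^{-n}L$, and then to the colimit $M^{\oplus4}$.
\end{proof}

\begin{prop}\label{top}
We have $H^s(\G_2^1/C_2,M)=0$ for $s>3$, and
\[H^3(\G_2^1/C_2,M)\cong\F_2.\]
\end{prop}
\begin{proof}
The Galois group acts semilinearly on $M$. Hence the $\G_2^1/C_2$-module $\F_4\otimes_{\F_2}M$, with trivial action on the first factor, is coinduced from the $P$-module $M$. This gives
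\[H^*(P,M)\cong\F_4\otimes_{\F_2}H^*(\G_2^1/C_2,M).\]
So it suffices to show that $H^s(P,M)$ vanishes for $s>3$ and has order four for $s=3$.

Let $Q=P/K$, and let $W$ be a finite $\F_4[Q]$-module. As $\Gamma$ is a pro-$2$ group, the $\Gamma$-module $W\otimes_{\F_4}M$ is an iterated extension of copies of $M$. By Lemma~\ref{vanish}, and since $[P:\Gamma]$ is odd, $H^s(P,W\otimes_{\F_4}M)=0$ for $s>3$. Taking $W=\F_4$ gives the vanishing we want. It also follows that $W\mapsto H^3(P,W\otimes_{\F_4}M)$ is a right exact functor. By Shapiro's lemma, its value on $\F_4[Q]$ is $H^3(K,M)$. The module $\F_4$ is the quotient of $\F_4[Q]$ by the images of the right multiplications by $q-1$ for $q\in Q$. Therefore
\begin{equation}\label{coinv}
H^3(P,M)\cong H^3(K,M)_Q=\colim_n\,H^3(K,u_1^{-n-2}R)_Q.
\end{equation}

The residue of a differential form does not depend on the choice of uniformizer. So, by Lemma~\ref{form}, the pairing
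\[M\times M\to\F_2,\qquad(f,f')\mapsto\Tr_{\F_4/\F_2}\Res(ff'\theta)\]
is $P$-invariant. It identifies $(u_1^{-n-2}R)^\vee$ with $M/u_1^nR$, compatibly as $n$ varies. Apply Theorem~\ref{lazard} to the finite quotients $u_1^{-n-2}R/u_1^mR$ and pass to the limit over $m$. This gives
\[H^3(K,u_1^{-n-2}R)\cong\big((M/u_1^nR)^K\big)^\vee.\]
The isomorphism is $Q$-equivariant, since $Q$ can only act trivially on $H^3(K,\F_2)\cong\F_2$. Thus (\ref{coinv}) becomes
\[H^3(P,M)\cong\colim_nB_n^\vee,\qquad B_n=(M/u_1^nR)^P.\]
For $n\geq1$, the group $B_n$ contains the constants $\F_4$. By Lemma~\ref{approx}, these are the entire image of $B_m\to B_n$ for large $m$. Hence restriction to the constants is an isomorphism $\colim_nB_n^\vee\cong\F_4^\vee$.
\end{proof}

\section{The homotopy of $L_1(E^{hC_2}\smsh V(0))$}\label{sec:C2}

We use the following form of descent.

\begin{thm}[Devinatz, Li--Zhang]\label{descent}
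Let $H\subseteq G$ be closed subgroups of $\G_2$ with $H$ normal in $G$. For finite spectra $X$, there is a natural, strongly convergent spectral sequence
\begin{equation}\label{LHS}
E_2^{s,t}=H^s(G/H,\pi_t(E^{hH}\smsh X))\Longrightarrow\pi_{t-s}(E^{hG}\smsh X)
\end{equation}
with differentials $d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}$. It has a horizontal vanishing line on some finite page.
\end{thm}

The spectral sequence is constructed in \cite{Devinatz}, as the $K(2)$-local Adams spectral sequence of $E^{hG}\to E^{hH}$. This map is descendable by \cite[Section 3]{LZ}, which gives the vanishing line \cite[Sections 3 and 4]{Mathew}. The coefficients in (\ref{LHS}) are profinite: they are the limits of the finite groups $\pi_t(E^{hH}\smsh X\smsh S/I)$ over a tower of type two generalized Moore spectra $S/I$.

The functor $L_1$ is smashing, and the telescope conjecture holds at height one by Mahowald \cite{Mahowald}. So, for every spectrum $Y$,
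\[\pi_*L_1(Y\smsh V(0))\cong\beta^{-1}\pi_*(Y\smsh V(0)).\]
Because of the vanishing line, we may invert $\beta$ in (\ref{LHS}) for $X=V(0)$. The result converges, with a finite filtration, to $\pi_*L_1(E^{hG}\smsh V(0))$.

Let $\Pi_t$ denote $\pi_tL_1(E^{hC_2}\smsh V(0))$, regarded as the sequence of profinite $\G_2/C_2$-modules
\[\pi_t(E^{hC_2}\smsh V(0))\xrightarrow{\ \beta\ }\pi_{t+8}(E^{hC_2}\smsh V(0))\xrightarrow{\ \beta\ }\cdots.\]

\begin{prop}\label{C2}
Each $\Pi_t$ has a finite filtration whose quotients are isomorphic to $M$. Moreover, $\Pi_t\cong M$ if $t\equiv0$ modulo $8$, and $\Pi_t=0$ if $t\equiv5,6,7$ modulo $8$.
\end{prop}
\begin{proof}
Take $H=1$ and $G=C_2$ in (\ref{LHS}), which gives the usual homotopy fixed point spectral sequence. As $C_2$ is central in $\G_2$, this is a spectral sequence of profinite $\G_2/C_2$-modules. For $X=S$ it is multiplicative, and for $X=V(0)$ it is a module over the one for $S$. In both cases $d_2=0$, since $E_*$ is even.

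We first show that, for $X=S$, the differential
\[d_3\colon\pi_0E\longrightarrow H^3(C_2,\pi_2E)\cong(\pi_2E)/2=Ru^{-1}\]
is zero. It is a derivation with values in an $\F_2$-vector space, so it factors through $R$ and kills squares. Every element of $R$ has the form $f_0^2+u_1f_1^2$. It follows that $d_3(f)=\rho(df)$ for an $R$-linear map $\rho\colon\Omega\to Ru^{-1}$, and $\rho$ is $\Sn_2$-equivariant because $d_3$ is. The element $\rho(\theta)$ is invariant and lies in $u_1^2Ru^{-1}=u_1Rv_1$. So $\rho(\theta)/v_1\in M^P\cap u_1R$, which is zero by Lemma~\ref{approx}. Thus $\rho=0$.

Now let $X=V(0)$. By what we just proved, $d_3$ is $R$-linear. The $E_2$-term is $R[u^{\pm1},b]$, where $b$ generates $H^1(C_2,\F_2)$, and $\beta$ acts as multiplication by $v_1^4$. The Adams--Novikov classes $\eta$ and $\alpha_3$ are the Bocksteins of $v_1$ and $v_1^3$. Since $C_2$ acts by $-1$ on $\pi_2E$ and $\pi_6E$, they act as $\eta=v_1b$ and $\alpha_3=v_1^3b=v_1^2\eta$. After inverting $\beta$, the $E_2$-term is therefore
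\[M[v_1^{\pm1},\eta],\]
with $v_1$ and $\eta$ fixed by $\G_2$, and $d_3$ is linear over $M[v_1^{\pm4},\eta]$.

The classes $1$ and $v_1$ come from $\pi_0V(0)$ and $\pi_2V(0)$, so they are permanent cycles. For $a=1$ or $a=v_1$, the differential $d_3(\alpha_3)=\eta^4$ (see Ravenel \cite{RavNovice}) gives
\[\eta\,d_3(v_1^2a)=d_3(\alpha_3a)=\eta^4a.\]
As $\eta$ is not a zero divisor, $d_3(v_1^2a)=\eta^3a$. Consequently, $d_3$ vanishes on $Mv_1^k\eta^s$ for $k\equiv0,1$ modulo $4$. For $k\equiv2,3$ modulo $4$, it maps $Mv_1^k\eta^s$ to $Mv_1^{k-2}\eta^{s+3}$ by the identity of $M$.

The localized $E_4$-term thus consists of the modules $Mv_1^k\eta^s$ with $k\equiv0,1$ modulo $4$ and $0\leq s\leq2$. There is no room for further differentials. These modules contribute to the degrees $2k+s$, which are congruent to $0,1,2$ and to $2,3,4$ modulo $8$.
\end{proof}

\section{The classes $x$ and $\zeta_2x$}\label{sec:main}

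\begin{prop}\label{half}
For every integer $t$, $\pi_{8t-3}L_1(E^{h\G_2^1}\smsh V(0))\cong\F_2$.
\end{prop}
\begin{proof}
Take $H=C_2$, $G=\G_2^1$ and $X=V(0)$ in (\ref{LHS}), and invert $\beta$. We obtain a spectral sequence
\[E_2^{s,q}=H^s(\G_2^1/C_2,\Pi_q)\Longrightarrow\pi_{q-s}L_1(E^{h\G_2^1}\smsh V(0)).\]
By Propositions~\ref{top} and~\ref{C2}, $E_2^{s,q}=0$ if $s>3$ or if $q\equiv5,6,7$ modulo $8$. So the only non-zero group with $q-s=8t-3$ is
\[E_2^{3,8t}\cong H^3(\G_2^1/C_2,M)\cong\F_2.\]
A differential leaving this group lands in filtration at least five, so it is zero. A differential entering it starts at $E_2^{1,8t-1}$ or $E_3^{0,8t-2}$, and both of these vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Y=L_1(E^{h\G_2^1}\smsh V(0))$. Smashing (\ref{cofib}) with $L_1V(0)$ gives exact sequences
\[\pi_kL_1L_{K(2)}V(0)\xrightarrow{\ i\ }\pi_kY\xrightarrow{\pi-1}\pi_kY\xrightarrow{\ \partial\ }\pi_{k-1}L_1L_{K(2)}V(0),\]
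on which $\beta$ acts invertibly. The composite $\partial\circ i$ is multiplication by $\partial(1)=\zeta_2$, since $i$ and $\partial$ are maps of $L_{K(2)}S$-modules.

When $k\equiv-3$ modulo $8$, Proposition~\ref{half} gives $\pi_kY\cong\F_2$. The automorphism $\pi$ of this group must be the identity, so $i$ is surjective and $\partial$ is injective in these degrees. Choose $x\in\pi_{-3}L_1L_{K(2)}V(0)$ with $i(x)\neq0$. For every integer $t$, we have $i(\beta^tx)=\beta^ti(x)\neq0$. Hence $\beta^tx\neq0$ and $\zeta_2\beta^tx=\partial(i(\beta^tx))\neq0$.
\end{proof}

\end{document}
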